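\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
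\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Toposes of Uniform Monoid Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a point of a Grothendieck topos factors as an essential surjection followed by a hyperconnected morphism if and only if it identifies the topos with the uniformly continuous actions of its endomorphism monoid. Rogers states this characterization for continuous actions. We show that in that form it is false, and we identify the condition which must be added to make it true. Finally, we deduce corrected versions of the accompanying results on principal sites and the Fra\"{i}ss\'{e} construction.
\end{abstract}

\section*{Introduction}

The continuous actions of a topological group on discrete sets form a topos, and Caramello \cite{TGT} recognizes toposes of this kind by the existence of a suitable point. Rogers' thesis \cite{Thesis} carries this programme over to the topos $\Cont(M,\tau)$ of continuous actions of a monoid $M$ with a topology $\tau$. Its main theorem \cite[Theorem 5.3.21]{Thesis}, published as \cite[Theorem 3.20]{TTMA}, makes three assertions:
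\begin{enumerate}[label=(\Alph*)]
\item $\Cont(M,\tau)$ has a point which factors as an essential surjection followed by a hyperconnected morphism.
\item Every topos with such a point is equivalent to some $\Cont(M,\tau)$.
\item Every topological monoid is canonically Morita equivalent to a monoid whose topology is prodiscrete.
\end{enumerate}

Our aim was to simplify the proof. However, \emph{assertion (B) is false, so the theorem cannot be proved as it stands}. We prove (A) and (C) in full and give a counterexample to (B). We show that (B) becomes true, with no additional hypothesis, when continuous actions are replaced by uniformly continuous ones, and we say exactly when a point yields continuous actions.

The original argument passes through supercompactly generated toposes, a site of right congruences, and a formula for the multiplication on a limit over that site. Ours needs none of these. It rests on one observation: the subsets of a stalk which are stable under the endomorphisms of the point come from subobjects. Applied to graphs this gives fullness, and applied to orbits and kernels it gives essential surjectivity. No result of \cite{Thesis} or \cite{TTMA} is used.

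Several of the ingredients have appeared before. The monoid of endomorphisms of the point, with its topology, is the one used in \cite{Thesis}. The condition on stable subsets occurs in site-theoretic form in \cite[Theorem 6.1.4]{Thesis}, following Caramello \cite{Dense}. The argument with graphs is standard; compare \cite[A4.6.6]{Ele}. Uniform structures on a monoid amount to the equivariant filters of \cite[Remark 5.3.12]{Thesis}, and to Snowden's non-archimedean structures \cite[Definition 3.12]{Snowden}. Li \cite{Li} distinguishes continuous from uniformly continuous representations of transformation monoids. Di, Li and Liang \cite[Theorem 2.4]{DLL} realize each $\Cont(M,\tau)$ by a transformation monoid for which the two notions agree, which is close to the `only if' half of our Theorem \ref{thm:cont}. To our knowledge, the failure of (B) has not been recorded.

\subsection*{Overview}

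Section \ref{sec:bg} contains the definitions. In Section \ref{sec:char} we prove the corrected characterization (Theorems \ref{thm:unif} and \ref{thm:cont}), together with (A) and (C). In Section \ref{sec:counter} we refute (B) (Theorem \ref{thm:counter}). In Section \ref{sec:sites} we apply the characterization to the principal sites of the last chapter of \cite{Thesis}. The criterion given there needs a second, independent correction (Example \ref{xmpl:order}), while the Fra\"{i}ss\'{e} construction holds under weaker hypotheses (Theorem \ref{thm:Fraisse}).

\section{Background}
\label{sec:bg}

All toposes are Grothendieck toposes, and monoids act on the right. Inverse image functors preserve finite limits and all colimits, hence also images and unions. Such a functor is faithful if and only if it is conservative \cite[A4.2.6]{Ele}, and the geometric morphism is then a \textbf{surjection}. A geometric morphism is \textbf{essential} if its inverse image has a left adjoint. It is \textbf{hyperconnected} if its inverse image is full and faithful, with essential image closed under subobjects and quotients.

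\subsection{Categories of actions}

Write $\PSh(M)$ for the topos of $M$-sets. An element $x$ of an $M$-set determines a right congruence
\[ \rfrak_x := \{(m,n) \in M \times M \mid xm = xn\}. \]
For any topology $\tau$ on $M$, an $M$-set is \textbf{continuous} if all classes of each $\rfrak_x$ are open. These $M$-sets form the full subcategory $\Cont(M,\tau)$.

\begin{dfn}
A \textbf{uniform monoid} is a monoid $M$ with a non-empty, downward directed set $\Rcal$ of right congruences which is closed under the operations $r \mapsto \{(a,b) \mid (ma,mb) \in r\}$ for $m \in M$. An $M$-set is \textbf{uniformly continuous} if each $\rfrak_x$ contains a member of $\Rcal$. These $M$-sets form the full subcategory $\Unif(M)$.
\end{dfn}

Thus $\Rcal$ is a base for a uniformity on $M$, and we ask that the maps $m \mapsto xm$ to discrete sets be uniformly continuous. We have $\rfrak_{(x,y)} = \rfrak_x \cap \rfrak_y$, and $\rfrak_x \subseteq \rfrak_{f(x)}$ for equivariant $f$. So both $\Cont(M,\tau)$ and $\Unif(M)$ satisfy the hypothesis of the following standard lemma.

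\begin{lemma}
\label{lem:closed}
Let $\Vcal \subseteq \PSh(M)$ be a full subcategory closed under finite products, coproducts, subobjects and quotients. Then $\Vcal$ is a topos, and its forgetful functor is the inverse image of a point which factors as an essential surjection followed by a hyperconnected morphism.
\end{lemma}
\begin{proof}
The union of those subobjects of an $M$-set $X$ which lie in $\Vcal$ is a quotient of their coproduct, so it lies in $\Vcal$. Every map to $X$ from an object of $\Vcal$ factors through it. Hence the inclusion of $\Vcal$, which preserves finite limits, has a right adjoint. The coalgebras for a left exact comonad on a topos form an elementary topos \cite[A4.2.1]{Ele}, and $\Vcal$ is cocomplete and generated by its cyclic objects, so $\Vcal$ is a topos. The morphism $\PSh(M) \to \Vcal$ is hyperconnected by definition. Finally, the forgetful functor $\PSh(M) \to \Set$ is conservative and has both adjoints.
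\end{proof}

\subsection{The monoid of a point}
\label{ssec:L}

Let $p$ be a point of a topos $\Ecal$. Throughout, we write $P := p^*$ and $L := \End(P)\op$. The monoid $L$ acts on each $PX$, and each $Pf$ is equivariant. We make $L$ a uniform monoid using the congruences $\rfrak_x$ for $X \in \Ecal$ and $x \in PX$. This family is directed because $P$ preserves finite products, and the operation associated with $l \in L$ takes $\rfrak_x$ to $\rfrak_{xl}$. By construction, $P$ lifts to a functor $\Ecal \to \Unif(L)$.

The classes of these congruences form a base for a topology $\rho$, and $\Unif(L) \subseteq \Cont(L,\rho)$. Multiplication is continuous, since $(l,l') \in \rfrak_x$ and $(m,m') \in \rfrak_{xl}$ imply $(lm,l'm') \in \rfrak_x$.

Let $\Gcal$ be a small full generating subcategory of $\Ecal$. It is dense and $P$ preserves colimits, so endomorphisms of $P$ are the same as endomorphisms of $P|_{\Gcal}$. That is, $l \mapsto (xl)_{(G,x)}$ identifies $L$ with the limit of the sets $PG$ over the category of elements $(G,x)$ of $P|_{\Gcal}$. In particular $L$ is small. Every element of $PX$ is the image of an element of some $PG$, so $\rho$ is the limit topology. In this sense $\rho$ is \textbf{prodiscrete}.

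We call a subset of $PX$ \textbf{definable} if it equals $PA$ for some subobject $A$ of $X$. Unions of definable subsets are definable.

\section{The characterization}
\label{sec:char}

\begin{thm}
\label{thm:unif}
Let $p$ be a point of a topos $\Ecal$. The following are equivalent:
\begin{enumerate}
\item $p$ factors as an essential surjection followed by a hyperconnected morphism.
\item $P$ is conservative, and every sub-$L$-set of every $PX$ is definable.
\item $P: \Ecal \to \Unif(L)$ is an equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
($1 \Rightarrow 2$) Let $p = hq$, with $q: \Set \to \Fcal$ an essential surjection and $h: \Fcal \to \Ecal$ hyperconnected. Then $P = q^*h^*$ is conservative, and $q^* \cong \Hom(Q,-)$ for $Q := q_!(1)$. Precomposition with an endomorphism of $Q$ is an element of $L$. So a sub-$L$-set $S$ of $PX = \Hom(Q,h^*X)$ is closed under such precomposition. Let $A \subseteq h^*X$ be the union of the images of the members of $S$. Since $q^*$ preserves images and unions,
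\[ q^*A = \bigcup_{s \in S} s \circ \End(Q) = S. \]
As $h$ is hyperconnected, $A = h^*B$ for a subobject $B$ of $X$, and so $S = PB$.

($2 \Rightarrow 3$) $P$ is faithful. The graph of an equivariant map $f: PX \to PY$ is a sub-$L$-set of $P(X \times Y)$, so it is $PG$ for some $G \subseteq X \times Y$. The projection $G \to X$ is inverted by $P$, hence is invertible, and $f$ is the image under $P$ of $X \cong G \to Y$. Thus $P$ is full.

Let $Z$ be a uniformly continuous $L$-set. For each $z \in Z$, choose an element $x$ of some $PX$ with $\rfrak_x \subseteq \rfrak_z$, and a subobject $A_z \subseteq X$ with $PA_z = xL$. Then $xl \mapsto zl$ is a well-defined equivariant map $PA_z \to Z$. Together these maps give a surjection $PA \to Z$, where $A := \coprod_z A_z$. Its kernel pair is a sub-$L$-set of $P(A \times A)$, so it is $PR$ for some $R \subseteq A \times A$. Hence $P$ sends the coequalizer of $R \rightrightarrows A$ to an $L$-set isomorphic to $Z$.

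($3 \Rightarrow 1$) Apply Lemma \ref{lem:closed} to $\Unif(L)$.
\end{proof}

To pass to continuous actions we need one more condition on the point:
\begin{equation}
\label{eq:U}
\text{every continuous $L$-set is uniformly continuous.} \tag{U}
\end{equation}

\begin{thm}
\label{thm:cont}
Let $p$ be a point of a topos $\Ecal$. There exist a monoid with a topology $(N,\tau)$ and an equivalence $\Ecal \simeq \Cont(N,\tau)$ identifying $P$ with the forgetful functor if and only if $p$ satisfies the conditions of Theorem \ref{thm:unif} and \eqref{eq:U}. In that case $\Ecal \simeq \Cont(L,\rho)$.
\end{thm}
\begin{proof}
If the conditions hold, then $\Ecal \simeq \Unif(L) = \Cont(L,\rho)$.

Conversely, let $\Ecal = \Cont(N,\tau)$, with $P$ the forgetful functor. Condition 1 holds by Lemma \ref{lem:closed}. The action of $N$ defines a homomorphism $u: N \to L$, which is continuous because each map $n \mapsto xn$ is. For $x \in PX$, the orbit $xN$ is a subobject of $X$, so naturality gives $xl \in xN$ for all $l \in L$. Thus $u(N)$ meets every class of every $\rfrak_x$, and is dense.

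Now let $Z$ be a continuous $L$-set. Restriction along $u$ makes $Z$ an object of $\Ecal$, and as such it carries a second action of $L$, which is uniformly continuous. The two actions are continuous and agree on the dense subset $u(N)$, so they are equal. This proves \eqref{eq:U}.
\end{proof}

Combining these results with Lemma \ref{lem:closed} and Section \ref{ssec:L}, we obtain (A), (C) and the corrected form of (B).

\begin{crly}
\label{crly:main}
A topos is equivalent to $\Unif(M)$ for some uniform monoid $M$ if and only if it has a point which factors as an essential surjection followed by a hyperconnected morphism. Every $\Cont(N,\tau)$ has such a point, and is canonically equivalent to $\Cont(L,\rho)$ for a topological monoid $L$ whose topology is prodiscrete.
\end{crly}

\begin{rmk}
\label{rmk:classical}
Condition \eqref{eq:U} is automatic in the two classical situations. If $L$ is compact, then continuous maps out of it are uniformly continuous. Suppose instead that the units of $L$ are dense, and let $z$ be an element of a continuous $L$-set. By continuity at $1$, there is an $x$ such that $xl = x$ implies $zl = z$. For units $g,h$ with $xg = xh$ we have $xgh^{-1} = x$, and so $zg = zh$. Every class of $\rfrak_x \cap \rfrak_z$ is open and therefore contains a unit, whence $\rfrak_x \subseteq \rfrak_z$. For another sufficient condition, see \cite[Proposition 2.11]{DLL}.
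\end{rmk}

\section{A counterexample}
\label{sec:counter}

To refute (B) we need a topos in which \eqref{eq:U} fails at every surjective point. We construct one which has only one such point.

Let $M$ be the commutative monoid
\[ M := \{1,0\} \sqcup \{a_n, b_n \mid n \in \Nbb\} \]
in which the product of any two elements other than $1$ is $0$. Let $\Ecal \subseteq \PSh(M)$ be the full subcategory of those $M$-sets in which each element $x$ satisfies
\[ xa_n = xb_n \quad \text{for all sufficiently large } n. \]
Lemma \ref{lem:closed} applies to $\Ecal$, so it is a topos with a point of the kind required in (B). The inverse image of this point is the forgetful functor $V$.

Let $M_k \in \Ecal$ be the quotient of $M$ identifying $a_n$ with $b_n$ for each $n \geq k$. Its only generator is the class $1_k$ of $1$, and $I_k := M_k \setminus \{1_k\}$ is its largest proper subobject. Maps $M_k \to X$ correspond to elements $x$ with $xa_n = xb_n$ for all $n \geq k$. Hence the $M_k$ generate $\Ecal$, and
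\begin{equation}
\label{eq:V}
V \cong \varinjlim_k \Hom(M_k,-),
\end{equation}
the colimit being taken along the quotient maps $\pi_k: M_{k+1} \to M_k$.

\begin{lemma}
\label{lem:unique}
If $p$ is a surjective point of $\Ecal$, then $P \cong V$.
\end{lemma}
\begin{proof}
Since $P$ is conservative, there is an element $v_0 \in PM_0 \setminus PI_0$. Each $P\pi_k$ is surjective, so we may successively choose $v_{k+1} \in PM_{k+1}$ lifting $v_k$. As $\pi_k(I_{k+1}) \subseteq I_k$, we have $v_k \notin PI_k$ for every $k$. Therefore:
\begin{equation}
\label{eq:star}
\text{if $f: X \to M_k$ and $v_k \in \im Pf$, then $f$ is surjective.}
\end{equation}
By \eqref{eq:V}, the $v_k$ define a natural transformation $\theta: V \to P$, which sends $x: M_k \to X$ to $Px(v_k)$.

Suppose $\theta$ identifies $x,y: M_k \to X$. Then $v_k$ lies in $P$ of their equalizer, so $x = y$ by \eqref{eq:star}. Thus $\theta$ is injective.

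Since the $M_k$ generate, it suffices to check surjectivity at each $M_k$. Let $w \in PM_k$. Every element of $M_k \times M_k$ is the image of $1_k$ under some map $(f,g): M_k \to M_k \times M_k$, so these maps are jointly epic. Hence $(v_k,w) = (Pf(v),Pg(v))$ for some $f$, $g$ and $v \in PM_k$. By \eqref{eq:star}, $f$ is surjective, so it fixes $1_k$ and is the identity. Thus $v = v_k$ and $w = \theta(g)$.
\end{proof}

\begin{thm}
\label{thm:counter}
The topos $\Ecal$ is not equivalent to $\Cont(N,\tau)$ for any monoid $N$ and topology $\tau$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:cont} and Lemma \ref{lem:unique}, it suffices to show that \eqref{eq:U} fails for $V$. By \eqref{eq:V} and the Yoneda lemma, $L = \End(V)\op$ is $\varprojlim_k M_k$. The fibres of $M_k \to M_0$ over $1$ and $0$ are singletons, and the fibre over the class of $a_n$ is $\{a_n,b_n\}$ for all $k > n$. So the canonical homomorphism $M \to L$ is bijective.

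Each element of $M$ is alone in its $\rfrak_{1_k}$-class for large $k$. Hence $\rho$ is discrete, and the action of $M$ on itself is continuous. It is not uniformly continuous: for this action $\rfrak_1$ is the diagonal, whereas for $x$ in an object of $\Ecal$ the congruence $\rfrak_x$ contains some pair $(a_n,b_n)$.
\end{proof}

\begin{rmk}
The error in \cite{Thesis} is in the last paragraph of the proof of Proposition 5.3.20. Given a continuous cyclic $L$-set and $\alpha \in L$, continuity supplies a basic congruence which controls the action near $\alpha$. That congruence depends on $\alpha$, but it is then used for all $\alpha$ at once. In our example, $\rfrak_{1_k}$ serves at $\alpha = a_n$ only when $k > n$.
\end{rmk}

\section{Principal sites}
\label{sec:sites}

Following \cite{Thesis}, a class $\Tcal$ of morphisms in a small category $\Ccal$ is \textbf{stable} if it contains the identities, is closed under composition, and has the following property: for $t: B \to A$ in $\Tcal$ and any $f: D \to A$, there is a $t' \in \Tcal$ with codomain $D$ such that $ft'$ factors through $t$. The sieves containing a member of $\Tcal$ then form a Grothendieck topology $J_{\Tcal}$. Write $\ell: \Ccal \to \Sh(\Ccal,J_{\Tcal})$ for the canonical functor.

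By Diaconescu's theorem \cite[\S VII.5]{MLM}, points of $\Sh(\Ccal,J_{\Tcal})$ correspond, via $F = P\ell$, to flat functors $F: \Ccal \to \Set$ which send members of $\Tcal$ to surjections. A functor is flat if and only if it has a \textbf{presentation} $F \cong \varinjlim_{i \in I} \Hom(U_i,-)$, where $(U_i)$ is an inverse system in $\Ccal$ over a directed set $I$. We then have
\[ PX \cong \varinjlim_i X(U_i) \cong \varinjlim_i \Hom(\ell U_i, X). \]
Let $e_i \in FU_i$ be the class of the identity. By the Yoneda lemma, $l \mapsto (e_i l)_i$ is a bijection $L \to \varprojlim_i FU_i$.

\subsection{A criterion}

\begin{thm}
\label{thm:site}
A point of $\Sh(\Ccal,J_{\Tcal})$ satisfies the conditions of Theorem \ref{thm:unif} if $F$ has a presentation in which:
\begin{enumerate}[label=(\roman*)]
\item the transition morphisms lie in $\Tcal$;
\item every object of $\Ccal$ receives a $\Tcal$-morphism from some $U_i$;
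\item $FU_i = e_iL$ for every $i$.
\end{enumerate}
When $I = \Nbb$, (iii) follows from (i). If $\Tcal$ is the left class of an orthogonal factorization system $(\Tcal,\Mcal)$ with $\Mcal$ consisting of monomorphisms, then the existence of such a presentation is also necessary.
\end{thm}
\begin{proof}
A sheaf $X$ sends members of $\Tcal$ to injections. So for each object $A$, (i) and (ii) give injections $X(A) \to X(U_i) \to PX$, natural in $X$, and $P$ is faithful. Each $x \in PX$ is $Pf(e_i)$ for some $f: \ell U_i \to X$, and $xL = \im Pf$ by (iii). Hence orbits, and so all sub-$L$-sets, are definable.

If $I = \Nbb$, then by (i) the $FU_i$ form a tower of surjections. Each element of $FU_i$ thus extends to an element of $\varprojlim_j FU_j = L$, which is (iii).

For necessity, assume condition 2 of Theorem \ref{thm:unif}. We first claim:
\begin{equation}
\label{eq:dagger}
\text{a family of morphisms to $A$ which $F$ makes jointly surjective has a member in $\Tcal$.}
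\end{equation}
Indeed, $P$ is conservative, so the family generates a covering sieve, and $hg \in \Tcal$ for some member $h$ and some $g$. Factor $h = mt$ with $m \in \Mcal$ and $t \in \Tcal$. Orthogonality of $hg$ and $m$ gives a section of the monomorphism $m$. So $m$ is invertible and $h \in \Tcal$.

Call an element $(A,x)$ of $F$ \emph{generic} if $FA = xL$. For any element $(A,x)$, we have $xL = PS$ for a subobject $S$ of $\ell A$, and $S$ is a union of images of morphisms $\ell h$. So $x \in \im Fh \subseteq xL$ for some $h$, whence $\im Fh = xL$. Factor $h = mt$ as before. Since $Ft$ is surjective and $Fm$ is injective, $x$ is the image under $Fm$ of a generic element.

It follows that the generic elements form a cofiltered, initial full subcategory of the category of elements of $F$. Every filtered category admits a final functor from a directed set \cite[Theorem 1.5]{AR}, so $F$ has a presentation in which every $(U_i,e_i)$ is generic. This gives (iii). The transition morphisms preserve generators, so $F$ makes them surjective, and (i) follows from \eqref{eq:dagger}. For (ii), apply \eqref{eq:dagger} to the family of all morphisms from the $U_i$ to $A$.
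\end{proof}

This replaces \cite[Theorem 6.2.21]{Thesis}, which is phrased in terms of the ind-object $U = \varinjlim_i U_i$ of $\Ccal\op$. Its first condition says that $F$ sends $\Tcal$ to surjections, and its third is (i). Its second asks that every object admit a morphism to $U$ which is right orthogonal to $\Mcal\op$. This follows from (i) and (ii), because orthogonality to morphisms between finitely presentable objects is preserved by directed colimits of arrows. That theorem has no counterpart of (iii), which cannot be omitted.

\begin{xmpl}
\label{xmpl:order}
Let $\Ccal\op$ be the category of finite linear orders and embeddings, let $\Tcal$ contain all morphisms, and let $\Mcal$ be the isomorphisms. Let $U$ be the ordered sum $\mathbb{Q} + \mathbb{R}$, and let $FA$ be the set of embeddings $A \to U$. As $U$ is dense without endpoints, $F$ defines a point, and the finite suborders of $U$ give a presentation satisfying (i) and (ii).

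Here $L$ acts on $F(1) = U$ by order embeddings. The summand $\mathbb{R}$ is the set of points with uncountably many predecessors, so it is a proper non-empty sub-$L$-set. It is not definable: every non-empty sieve covers, so $\ell(1)$ has only the two trivial subobjects.
\end{xmpl}

\subsection{The Fra\"{i}ss\'{e} construction}

The next result contains \cite[Theorem 6.3.1]{Thesis}. The bookkeeping is Fra\"{i}ss\'{e}'s (see \cite[\S 7.1]{Hodges}), as adapted in \cite{Thesis}. What Theorem \ref{thm:site} adds is that no factorization system is needed.

\begin{thm}
\label{thm:Fraisse}
Let $\Tcal$ be a stable class in a non-empty countable category $\Ccal$, and suppose that any two objects receive $\Tcal$-morphisms from a common object. Then $\Sh(\Ccal,J_{\Tcal})$ has a point with a presentation over $\Nbb$ satisfying (i)--(iii). Consequently $\Sh(\Ccal,J_{\Tcal}) \simeq \Unif(L)$.
\end{thm}
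\begin{proof}
List the objects as $A_0, A_1, \dotsc$, allowing repetitions, and fix a bijection $\langle -,- \rangle: \Nbb^2 \to \Nbb$ with $\langle k,j \rangle \geq k$. Put $U_0 := A_0$. As soon as $U_k$ is defined, list by $j \in \Nbb$ the pairs $(f: U_k \to A,\ t: B \to A)$ with $t \in \Tcal$, again allowing repetitions.

At step $n = \langle k,j \rangle$, take the $j$th pair $(f,t)$ listed for $U_k$. By stability there is a $\Tcal$-morphism $W \to U_n$ such that the composite $W \to U_n \to U_k \to A$ factors through $t$. Choose $U_{n+1}$ with $\Tcal$-morphisms to $W$ and to $A_{n+1}$, and let the transition morphism be $U_{n+1} \to W \to U_n$.

The functor $F := \varinjlim_n \Hom(U_n,-)$ is flat. Every pair is eventually treated, so $F$ sends $\Tcal$ to surjections. Conditions (i) and (ii) hold by construction, and Theorem \ref{thm:site} gives the rest.
\end{proof}

\begin{rmk}
We cannot replace $\Unif(L)$ by a topos of continuous actions here, even when a factorization system is present. In the topos $\Ecal$ of Section \ref{sec:counter}, let $\Ccal$ be the countable full subcategory of cyclic subobjects of the $M_k$, with $\Tcal$ the surjections and $\Mcal$ the injections. Any two elements of objects of $\Ecal$ are images of $1_k$ for large $k$, which gives both stability and common covers. Since $\Ccal$ is a generating subcategory of cyclic objects, $\Ecal \simeq \Sh(\Ccal,J_{\Tcal})$.
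\end{rmk}

\section{Conclusion}

The points considered in \cite{Thesis} characterize toposes of uniformly continuous actions, and toposes of continuous actions form a proper subclass of these. Statements which rest on (B), such as \cite[Theorem 6.1.4 and Corollary 6.2.4]{Thesis}, should be read with $\Unif(L)$ in place of $\Cont(L,\rho)$, or with \eqref{eq:U} as an extra hypothesis. Applications of them need the same check. For instance, \cite[Theorem 3.1]{Ye} is deduced from the Fra\"{i}ss\'{e} construction of \cite{Thesis}. Theorem \ref{thm:Fraisse} gives a uniform version of that representation, and we have not determined whether \eqref{eq:U} holds there. It would be useful to have a condition on a countable principal site which is equivalent to \eqref{eq:U} for the resulting point.

\end{document}
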